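\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Quat}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Hol}{\mathcal H}

\title{Gau{\ss} curvature, associated families, and B\"acklund transformations of edge-constraint nets with a $2\times2$ Lax representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffmann and Sageman-Furnas found a Lax pair that generates the circular nets of Gau{\ss} curvature $-1$, together with associated families of the same curvature. We extend their theorem and its converse to nets in arbitrary parametrization. An exact curvature formula determines all cases in which a general Lax pair of this type gives $K=-1$. Besides the associated families of circular nets, which we characterize geometrically, a second class appears: the nets of constant twist. We also prove that an edge-constraint net has such a Lax pair if and only if it has B\"acklund transforms for two different angles. One angle is not enough. Examples are given in closed form.
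\end{abstract}

\section{Introduction}
A smooth surface of constant negative Gau{\ss} curvature has an associated family and B\"acklund transforms, whichever coordinates describe it. In the discrete setting these structures have been developed for one kind of coordinates at a time.

Asymptotic coordinates lead to the \emph{K-nets} of Sauer \cite{Sauer} and Wunderlich \cite{Wunderlich}, whose Lax pair is due to Bobenko and Pinkall \cite{BP}. Curvature line coordinates lead to circular nets of constant negative curvature, or \emph{cK-nets} \cite{KS,Schief03,BPW}. Schr\"ocker \cite{Schroecker} showed that, among generic circular nets, these are the ones that have B\"acklund transforms. Both kinds are \emph{edge-constraint nets} in the sense of Hoffmann, Sageman-Furnas, and Wardetzky \cite{HSW}.

Our starting point is the theorem of Hoffmann and Sageman-Furnas \cite{HS}. They multiply two K-net Lax matrices with opposite parameters. The resulting nets have $K=-1$ for every value of the spectral parameter $\lambda$ and are circular for $\lambda=1$. Conversely, every circular quad with parallel Gau{\ss} map and $K=-1$ arises in this way. Later work identified these nets as slices of 4D cross-ratio systems \cite{HSS} and studied the rotational ones through flat connections \cite{RRS}. As far as we know, the curvature has not been determined for general parameters, and no converse has been given for $\lambda\neq1$.

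Here we answer both questions. To each edge we attach two numbers, its \emph{twist} and its \emph{velocity}. Both vanish on circular nets. The results are the following.
\begin{enumerate}
\item A nondegenerate quad with a Lax representation has $K=-1$ if and only if its four edges have the same twist or the same velocity (Theorem \ref{thm:main}). Nothing is assumed about the parameters of the four matrices. The proof rests on the curvature formula of Theorem \ref{thm:formula}.
\item There is a converse for every $\lambda$. A net with $K=-1$ lies in the associated family of a cK-net if and only if opposite edges have equal twists and the mixed difference of each quad is perpendicular to its face normal (Theorem \ref{thm:family}). For nets of constant twist, $K=-1$ alone implies a Lax representation. The converse in \cite{HS} is the case of twist zero.
\item Suppose that opposite edges carry the same parameters. Apart from the two cases above and K-nets, no choice of parameters forces the curvature to be constant (Theorem \ref{thm:other}).
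\item An edge-constraint net has a Lax representation if and only if it has B\"acklund transforms, with arbitrary initial direction, for two angles (Theorem \ref{thm:BT}). The number two is optimal.
\end{enumerate}
Throughout, Lax matrices have degree at most one in $\lambda$ and in $\lambda^{-1}$. We do not classify Lax pairs of higher degree. By the last result they yield no further nets with B\"acklund transforms of this kind.

After some preliminaries, Section \ref{sec:Lax} constructs the Lax matrix of an edge from its geometry. Section \ref{sec:curv} computes the curvature, and Sections \ref{sec:main} and \ref{sec:other} contain the classification. B\"acklund transformations are treated in Section \ref{sec:BT} and applied to the straight line in Section \ref{sec:line}.

\subsection{Preliminaries and notation}
Nets are defined on the vertices of a quad graph that decomposes a simply connected surface, possibly with boundary. Subscripts $1,2$ on vertex and edge quantities denote shifts, so a quad has the vertices $f,f_1,f_{12},f_2$. For a single edge we write $df=f_1-f$ and $dn=n_1-n$.

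The quaternions $\Quat$ are regarded as complex $2\times2$ matrices, with $\det X=|X|^2$ and $\mathbf k=\operatorname{diag}(-i,i)$. The letter $i$ always denotes the complex scalar. We identify $\R^3$ with $\Im\Quat$, so that $xy=-x\cdot y+x\times y$ for vectors. Polynomial variables are central, and quaternionic conjugation, $\Re$, and $\Im$ act on polynomials coefficient by coefficient.

\subsection{Edge-constraint nets and their curvature}
\begin{definition}[\cite{HSW}]
An \emph{edge-constraint net} assigns a point $f\in\R^3$ and a unit vector $n$ to each vertex, such that $df\perp n+n_1$ on every edge.
\end{definition}
Unless stated otherwise we assume that all edges are \emph{regular}, meaning that $n_1\ne-n$ and $(f_1,n_1)\neq(f,n)$. For a quad we set
\begin{gather*}
F=f_{12}-f,\qquad G=f_1-f_2,\qquad W=f+f_{12}-f_1-f_2,\\
p=n_{12}-n,\qquad q=n_1-n_2,\qquad Z=p\times q,\\
U=n+n_{12},\qquad V=n_1+n_2,\qquad \nu=U-V.
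\end{gather*}
Note that $U\perp p$, $V\perp q$, and $|U|^2+|p|^2=|V|^2+|q|^2=4$.

The Gau{\ss} curvature of \cite{HSW} is $K=Z\cdot N/\bigl((F\times G)\cdot N\bigr)$, where the face normal $N$ is perpendicular to $p$ and $q$. We call the quad \emph{nondegenerate} if $Z\neq0$. This is automatic when $K=-1$. For a nondegenerate quad
\begin{equation}\label{eq:K}
\frac1K=\frac{(F\times G)\cdot Z}{|Z|^2},
\end{equation}
where we allow the value zero. The quad is \emph{weakly conjugate} if $W\cdot Z=0$, a discrete form of $f_{xy}\perp N$.

\subsection{Lax representations}
Consider the matrices
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\begin{pmatrix}\beta&\gamma_+\lambda+\gamma_-\lambda^{-1}\\-\bar\gamma_+\lambda-\bar\gamma_-\lambda^{-1}&\bar\beta\end{pmatrix},\qquad\beta,\gamma_\pm\in\C.
\end{equation}
The two K-net matrices of \cite{BP} have $\gamma_-=0$ and $\gamma_+=0$, respectively. Their product has the form \eqref{eq:Lambda} for all parameter values. The cK-net matrices of \cite{HS} have $|\gamma_+|=|\gamma_-|$.

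\begin{definition}
A \emph{Lax representation} of $(f,n)$ assigns to each vertex a smooth function $\Phi:\R\to\Quat\setminus\{0\}$ with two properties. On each edge $\Phi_1(t)$ is a real multiple of $\Lambda(e^t)\Phi(t)$ for some matrix \eqref{eq:Lambda}, and the Sym formula \cite{Sym}
\begin{equation}\label{eq:Sym}
f^t=2\Im(\Phi^{-1}\partial_t\Phi),\qquad n^t=\Phi^{-1}\mathbf k\Phi
\end{equation}
returns $(f,n)$ at $t=0$. The nets $(f^t,n^t)$ form the \emph{associated family}.
\end{definition}
A shift of $t$ preserves the form \eqref{eq:Lambda}, so every member of the family has a Lax representation.

\section{Nets with a Lax representation}
We begin with an example that displays both ways of obtaining $K=-1$.

\begin{example}[Skew pseudospheres]
Choose nonzero pairs $(\theta_j,\tau_j)\in(-\pi,\pi)\times\R$ for $j=1,2$, and put $g_j=\tanh\frac{\tau_j}2$ and $\epsilon_j=(1+\cos\theta_j)g_j$. For $(k,\ell)\in\mathbb Z^2$ let
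\[
x=k\epsilon_1+\ell\epsilon_2,\qquad\theta=k\theta_1+\ell\theta_2,\qquad\chi=\chi_*+k\tau_1+\ell\tau_2,
\]
\begin{equation}\label{eq:pseudo}
f=\begin{bmatrix}x-\tanh\chi\\\sech\chi\cos\theta\\\sech\chi\sin\theta\end{bmatrix},\qquad
n=\begin{bmatrix}\sech\chi\\\tanh\chi\cos\theta\\\tanh\chi\sin\theta\end{bmatrix}.
\end{equation}
Assume that $g_2\tan\frac{\theta_1}2\neq g_1\tan\frac{\theta_2}2$ and that $\chi$ does not vanish at the center of any quad. We show in Section \ref{sec:line} that this net has a Lax representation, and that $K=-1$ exactly when
\begin{equation}\label{eq:pseudocases}
g_1g_2=\tan\tfrac{\theta_1}2\tan\tfrac{\theta_2}2\qquad\text{or}\qquad g_1\sin\theta_1=g_2\sin\theta_2.
\end{equation}
The circular pseudosphere of \cite{Schief03,HS} has $\theta_1=\tau_2=0$ and satisfies both equations. If only the second holds, the net is not in the associated family of any cK-net. This happens for $(\theta_1,g_1)=(\frac\pi6,\frac12)$ and $(\theta_2,g_2)=(\frac\pi2,\frac14)$.
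\end{example}

\subsection{A Lax matrix for every edge}\label{sec:Lax}
Both $df$ and $dn$ are perpendicular to $n+n_1$, so their cross product is parallel to it.

\begin{definition}
The \emph{twist} $r$, the \emph{energy} $E>0$, and the \emph{velocity} $v$ of an edge are given by
\[
df\times dn=r\,(n+n_1),\qquad E=r^2+|df|^2+|dn|^2,\qquad v=4r/E.
\]
Its \emph{Lax matrix} is
\[
P(u)=1+ua+u^2n_1n,\qquad\text{where }a=r+df.
\]
A quad is \emph{flat} if the product of the four Lax matrices around it is a real polynomial.
\end{definition}

The numbers $r,E,v$ do not depend on the orientation of the edge, and reversing the edge replaces $P$ by $\bar P$. The twist plays the role of geodesic torsion: it vanishes exactly when $df$ and $dn$ are parallel.

The edge-constraint and the definition of $r$ are the real and imaginary parts of the single equation
\begin{equation}\label{eq:twist}
n_1a=-an.
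\end{equation}
It gives $\Re(ann_1)=r$. With $w=u+u^{-1}$ we obtain
\begin{gather}
u^2n_1P(1/u)=-P(u)\,n,\label{eq:symm}\\
\det P=u^2d(w),\qquad d(w)=|w+a|^2-|n+n_1|^2=w^2+2rw+E-4.\label{eq:det}
\end{gather}
Lagrange's identity reads $(df\cdot dn)^2+4r^2=|a|^2|dn|^2$, or equivalently
\begin{equation}\label{eq:circle}
(df\cdot dn)^2+\bigl(|dn|^2-\tfrac E2\bigr)^2=\tfrac14E^2(1-v^2).
\end{equation}
If $dn\neq0$, put $z=(df\cdot dn+2ir)/|dn|^2\in\C$. Then
\begin{equation}\label{eq:z}
df=(\Re z)\,dn+(\Im z)\,n_1\times n,\qquad v=\frac{2\Im z}{1+|z|^2}.
\end{equation}
Thus $|v|\le1$, and $v=\pm1$ means $df=\pm n_1\times n$, the edge of a K-net. Summing this equation around a quad shows:
\begin{equation}\label{eq:light}
\text{if all four edges have the same velocity $v$ and $|v|=1$, then $Z=0$.}
\end{equation}

\begin{theorem}\label{thm:lax}
An edge-constraint net has a Lax representation if and only if all its quads are flat. Each member of the associated family is then a regular edge-constraint net, determined by $(f,n)$ up to a Euclidean motion. With $\varphi(t)=1+\frac r2\sinh2t+\frac E4\sinh^2t$, its edges have
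\begin{equation}\label{eq:evolve}
r^t=\frac{\varphi'(t)}{\varphi(t)},\qquad E^t=\frac{2\varphi''(t)}{\varphi(t)},\qquad v^t=\frac{v+\tanh2t}{1+v\tanh2t}.
\end{equation}
\end{theorem}
\begin{proof}
Let a Lax representation be given. Fix $t$, omit it from $f^t$ and $n^t$, and write
\[
\Gamma(h)=\Phi(t)^{-1}\Lambda(e^t)^{-1}\Lambda(e^{t+h})\Phi(t)=\Gamma^0+\Gamma^c\cosh h+\Gamma^s\sinh h.
\]
The diagonal part of $\Lambda$ commutes with $\mathbf k$ and the rest anticommutes with it. So $X\mapsto n_1Xn^{-1}$ fixes $\Gamma^0$ and reverses $\Gamma^c$ and $\Gamma^s$. From $\Gamma^0+\Gamma^c=1$ we get $\Gamma^0-\Gamma^c=-n_1n$. By \eqref{eq:Sym}, $\Im2\Gamma^s=df$. As $2\Gamma^s$ satisfies \eqref{eq:twist}, the edge-constraint holds and
\begin{equation}\label{eq:Gamma}
\Gamma(h)=\frac{1-n_1n}2+\frac{1+n_1n}2\cosh h+\frac a2\sinh h=\frac{P(u)}{1-u^2},\qquad u=\tanh\frac h2.
\end{equation}
The edge is regular exactly when $\beta\neq0$ and $(\gamma_+,\gamma_-)\neq0$, which does not depend on $t$.

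The frame $\Psi(h)=\Phi(t)^{-1}\Phi(t+h)$ satisfies $\Psi_1=P\Psi$ up to real factors. Hence all quads are flat. Moreover the net determines $\Psi$ up to real factors and a common right factor, which acts on \eqref{eq:Sym} by a motion. By \eqref{eq:det} and \eqref{eq:Gamma},
\[
\frac{\det\Lambda(e^{t+h})}{\det\Lambda(e^t)}=1+\frac{r^t}2\sinh2h+\frac{E^t}4\sinh^2h.
\]
The case $t=0$ shows that the left side is $\varphi(t+h)/\varphi(t)$, and differentiating in $h$ gives \eqref{eq:evolve}.

Conversely, let all quads be flat. Choose unit quaternions $g$ at the vertices with $n=g^{-1}\mathbf kg$, and define $\Gamma$ by \eqref{eq:Gamma}. Then $\Lambda(e^t)=g_1\Gamma(t)g^{-1}$ has the form \eqref{eq:Lambda} with $\beta\ne0$. The product of the unit quaternions $\Lambda/|\Lambda|$ around a quad is real and equals $1$ at $t=0$, so it is always $1$. Thus there is a frame with $\Phi(0)=g$. It reproduces $n$ and $df$, and the remaining translation is fixed by the choice of $\Phi$ at one vertex.
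\end{proof}

\subsection{Gau{\ss} curvature from the Lax representation}\label{sec:curv}
Let $a,b,a_2,b_1$ be the quaternions $r+df$ of the edges $f\to f_1$, $f\to f_2$, $f_2\to f_{12}$, $f_1\to f_{12}$. We also use these letters as names for the edges, and denote their Lax matrices by $L,M,L_2,M_1$. The quad is \emph{balanced} if opposite edges have equal twists. We put
\[
\rho=r_a-r_b,\qquad\Sigma=r_a+r_b.
\]

Index the edges by two signs, with $\varepsilon=1$ for $a,a_2$ and $\eta=1$ for $a_2,b_1$. Then
\begin{equation}\label{eq:edges}
2\,df=F+\varepsilon G+\eta W,\qquad2\,dn=p+\varepsilon q+\eta\nu,
\end{equation}
and twice the sum of the two normals is $U+V+\eta(p-\varepsilon q)$. Comparing the coefficients of $1,\varepsilon,\eta,\varepsilon\eta$ in the edge-constraint gives
\begin{equation}\label{eq:dots}
\begin{aligned}
W\cdot p&=-F\cdot(U+V),&W\cdot q&=G\cdot(U+V),\\
W\cdot(U+V)&=G\cdot q-F\cdot p,&F\cdot q&=G\cdot p.
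\end{aligned}
\end{equation}
(The last equation is the symmetry of the second fundamental form of \cite{HSW}.) On a balanced quad $2r=\Sigma+\varepsilon\rho$, and the coefficients of $\varepsilon$ and $\eta$ in the definition of the twist give
\begin{align}
F\times q+G\times p&=\rho\,(U+V),\label{eq:cross1}\\
F\times\nu+W\times p&=\Sigma p-\rho q.\label{eq:cross2}
\end{align}

Put $A=M_1L$ and $B=L_2M$. The quad is flat exactly when $A/B:=AB^{-1}$ is a real rational function of $u$. Let $J(X)=n_{12}X-Xn$. By \eqref{eq:twist},
\begin{equation}\label{eq:A}
A=1+uS+u^2T+u^3n_{12}Sn^{-1}+u^4n_{12}n^{-1},
\end{equation}
where $S=a+b_1$ and $T=b_1a+n_{12}n_1+n_1n$, and $J(T)=0$. The same holds for $B$, whose linear coefficient is $S-\delta$ with the real number $\delta=a+b_1-b-a_2$. Therefore
\begin{equation}\label{eq:J}
\begin{aligned}
J(A)&=u(1-u^2)\bigl(wp+J(S)\bigr),\\
J(B)&=u(1-u^2)\bigl((w-\delta)p+J(S)\bigr).
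\end{aligned}
\end{equation}

\begin{lemma}\label{lem:flat}
On a nondegenerate balanced quad, $F\times G+\rho W$ is a multiple of $Z$. The quad is flat if and only if
\begin{equation}\label{eq:flat}
F\times G+\rho W=-Z.
\end{equation}
In that case $M_1L=L_2M$, and opposite edges have equal energies.
\end{lemma}
\begin{proof}
By \eqref{eq:cross1}, $(F\times G)\cdot p=\rho F\cdot(U+V)$ and $(F\times G)\cdot q=-\rho G\cdot(U+V)$. With \eqref{eq:dots} this proves the first claim.

Since $\delta=0$, we have $J(A)=J(B)\neq0$, so flatness means $A=B$. By \eqref{eq:A}, $A-B=u^2X$ with
\[
X=b_1a-a_2b+n_{12}q+qn,\qquad J(X)=0,
\]
and \eqref{eq:edges} gives $\Im X=F\times G+\rho W+Z$. If this vanishes, then $X$ is real and $0=J(X)=Xp$, so $X=0$.

Condition \eqref{eq:flat} does not depend on which vertex is called $f$. Taking determinants along both diagonals gives
\[
\det L\det M_1=\det L_2\det M,\qquad\det L\det M=\det L_2\det M_1.
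\]
All constant terms are $1$, so $\det L=\det L_2$ and $\det M=\det M_1$.
\end{proof}

By \eqref{eq:cross1}, the vector $F\times q-\rho V\perp q$ equals $p\times G+\rho U\perp p$. So a nondegenerate balanced quad determines a real number $s$ by
\begin{equation}\label{eq:s}
F\times q-\rho V=p\times G+\rho U=sZ.
\end{equation}

\begin{theorem}\label{thm:formula}
Every nondegenerate balanced flat quad satisfies
\begin{gather}
(1+s^2)\,W\cdot Z=r_bE_a-r_aE_b,\label{eq:WZ}\\
\frac1K=-1+\frac{E_aE_b\,(r_a-r_b)(v_a-v_b)}{4\,(1+s^2)\,|Z|^2}.\label{eq:formula}
\end{gather}
\end{theorem}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:flat}, $1/K=-1-\rho\,W\cdot Z/|Z|^2$. So it suffices to prove \eqref{eq:WZ}, which we do in two steps.

Let $\II_a$ and $\III_a$ be the sums of $df\cdot dn$ and of $|dn|^2$ over the edges $a,a_2$, and define $\II_b,\III_b$ likewise. By \eqref{eq:edges} and \eqref{eq:dots}, with the upper sign for $a$,
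\begin{equation}\label{eq:forms}
\II_{a,b}=G\cdot q-W\cdot V\pm G\cdot p,\qquad\III_{a,b}=4-U\cdot V\pm p\cdot q.
\end{equation}

1) Take the scalar product of \eqref{eq:cross2} with $q$ and use \eqref{eq:s}. Then take its scalar product with $G$ and use \eqref{eq:flat} and \eqref{eq:s}. The results are
\begin{equation}\label{eq:two}
\begin{aligned}
W\cdot Z-s\,\nu\cdot Z&=\Sigma\,p\cdot q-\rho\,(4-U\cdot V)=r_b\III_a-r_a\III_b,\\
\nu\cdot Z+s\,W\cdot Z&=\Sigma\,G\cdot p-\rho\,(G\cdot q-W\cdot V)=r_b\II_a-r_a\II_b.
\end{aligned}
\end{equation}
Eliminating $\nu\cdot Z$, we see that \eqref{eq:WZ} follows from
\begin{equation}\label{eq:CH}
E_a=\III_a+s\,\II_a,\qquad E_b=\III_b+s\,\II_b.
\end{equation}

2) To prove \eqref{eq:CH} we pass to the offset $\hat f=f-sn$. It satisfies \eqref{eq:twist} with the same twists, hence also \eqref{eq:dots}--\eqref{eq:cross2}. Put $\kappa=1+s^2$. Equations \eqref{eq:s} and \eqref{eq:flat} become
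\begin{equation}\label{eq:offset}
\hat F\times q=\rho V,\qquad\hat G\times p=\rho U,\qquad\hat F\times\hat G+\rho\hat W=-\kappa Z.
\end{equation}
In particular $\hat F\perp V$ and $\hat G\perp U$. (If $\rho=0$, this holds because $\hat F\parallel q$ and $\hat G\parallel p$.) Let $\xi=\hat F\cdot q=\hat G\cdot p$. Expanding $\rho\hat F\times\nu=\hat F\times(\hat G\times p)-\hat F\times(\hat F\times q)$ gives
\[
(\hat F\times\hat G)\times p=(\hat F\cdot\hat G)\,p-|\hat F|^2q+\rho\,\hat F\times\nu.
\]
Now take the cross product of the last equation in \eqref{eq:offset} with $p$, use \eqref{eq:cross2}, and compare the coefficients of $p$ and $q$:
\begin{equation}\label{eq:F}
\hat F\cdot\hat G+\rho\Sigma=\kappa\,p\cdot q,\qquad|\hat F|^2+\rho^2=\kappa|p|^2.
\end{equation}
The norms of the first two equations in \eqref{eq:offset} give
$(|\hat F|^2+\rho^2)|q|^2=\xi^2+4\rho^2=(|\hat G|^2+\rho^2)|p|^2$. Hence
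\begin{equation}\label{eq:G}
|\hat G|^2+\rho^2=\kappa|q|^2,\qquad\xi^2+4\rho^2=\kappa|p|^2|q|^2.
\end{equation}
By \eqref{eq:dots}, $\hat W\cdot p=-\hat F\cdot\nu$. Together with \eqref{eq:cross2} this is the quaternionic equation $(\hat W-\Sigma)p=-\hat F\nu-\rho q$. Taking norms,
\[
(|\hat W|^2+\Sigma^2)|p|^2=|\hat F|^2|\nu|^2+\rho^2(|q|^2-2V\cdot\nu).
\]
Since $|q|^2-2V\cdot\nu=|p|^2+|\nu|^2$, it follows that
\begin{equation}\label{eq:W}
|\hat W|^2+\Sigma^2-\rho^2=\kappa|\nu|^2.
\end{equation}
Equations \eqref{eq:F}--\eqref{eq:W} add up to
\[
(\Sigma\pm\rho)^2+|\hat F\pm\hat G|^2+|\hat W|^2=\kappa\bigl(|p\pm q|^2+|\nu|^2\bigr).
\]
By \eqref{eq:edges}, this says that $r^2+|df-s\,dn|^2$, summed over two opposite edges, equals $\kappa\,\III$. That sum is $2E-2s\,\II+(s^2-1)\III$, which proves \eqref{eq:CH}.
\end{proof}

Flat quads need not be balanced. For a unit vector $m$, take $f=n\times m$ at two opposite vertices and $f=-n\times m$ at the other two, as for the four neighbors of a vertex in a K-net. Then $L=(1-un_1m)(1+umn)$, and similarly on the other edges, so the quad is flat. Its twists are differences of the four independent numbers $m\cdot n$. The next lemma shows that unbalanced quads never have $K=-1$.

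\begin{lemma}\label{lem:unbalanced}
A nondegenerate flat quad that is not balanced has $-1<1/K\le0$, and its four velocities are not all equal.
\end{lemma}
\begin{proof}
One of the two numbers $(r_a-r_{a_2})\pm(r_{b_1}-r_b)$ is nonzero. After renaming the vertices we may assume $\delta\neq0$. The two expressions in \eqref{eq:J} are proportional, which forces $J(S)=\sigma p$ for a real number $\sigma$. Put $\sigma'=\sigma-\delta$ and $c_\sigma=1+\sigma u+u^2$. Then $c_{\sigma'}A=c_\sigma B$. As $c_\sigma$ and $c_{\sigma'}$ are coprime,
\[
A=c_\sigma C,\qquad B=c_{\sigma'}C,\qquad C=1+u(\tau+F)-u^2n_{12}n,
\]
where $\tau+F=S-\sigma$. The equation $J(\tau+F)=0$ is \eqref{eq:twist} for an edge from $(f,n)$ to $(f_{12},-n_{12})$ with Lax matrix $C$. Thus $F\perp p$, and by \eqref{eq:det}
\[
u^{-2}\det C=(w+\tau)^2+|F|^2-|p|^2.
\]

We have $(\det L)M_1=c_\sigma C\bar L$. If $d_a(-\sigma)\ne0$, then $c_\sigma$ is coprime to $\det L$ and divides $M_1$. This gives $n_{12}n_1=1$, contrary to regularity. Arguing in the same way on all four edges, we find real numbers $\sigma_\pm$ with
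\[
d_a=(w+\sigma)(w+\sigma_+),\quad d_{b_1}=(w+\sigma)(w+\sigma_-),\quad u^{-2}\det C=(w+\sigma_+)(w+\sigma_-),
\]
while $d_b$ and $d_{a_2}$ are $(w+\sigma')(w+\sigma_\pm)$ in some order.

Suppose that all velocities agree. Since $d(\pm2)=E(1\pm v)$, the two edges with the factor $w+\sigma_+$ give $(\sigma_+^2-4)(\sigma-\sigma')=0$. Then $|v|=1$, contradicting \eqref{eq:light}.

As the $\sigma_\pm$ are real, $|F|\le|p|$. From $F\perp p$ we get $|F\cdot q|\le|F||Z|/|p|$. So \eqref{eq:K} and \eqref{eq:dots} give
\[
0\le-\frac1K=\frac{(F\cdot q)^2}{|Z|^2}\le\frac{|F|^2}{|p|^2}\le1.
\]
Suppose that $K=-1$. Then $F\perp Z$ and $\sigma_\pm=\tau$, so $C\bar L=c_\tau M_1$. The coefficients of $u$ and $u^2$ in this equation give $b_1=F+\bar a$ and $F(\bar a-\tau)=p(n+n_1)$. In the same way $F(\bar b-\tau)=p(n+n_2)$. Subtracting,
\[
r_a-r_b=\Re(F^{-1}pq)=F\cdot Z/|F|^2=0.
\]
But $2r_a=\sigma+\tau$ and $2r_b=\sigma'+\tau$ by \eqref{eq:det}, so $\delta=0$, a contradiction.
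\end{proof}

\subsection{Nets with $K=-1$ and their associated families}\label{sec:main}
We can now state the main result.

\begin{theorem}\label{thm:main}
For a quad of an edge-constraint net the following are equivalent.
\begin{enumerate}
\item[(a)] It has a Lax representation and $K=-1$.
\item[(b)] It has a Lax representation, it is nondegenerate, and its four edges have the same twist or the same velocity.
\item[(c)] It has $K=-1$, and either its four twists agree or it is balanced and weakly conjugate.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (a) or (b) the quad is flat by Theorem \ref{thm:lax} and balanced by Lemma \ref{lem:unbalanced}. Opposite edges have equal velocities by Lemma \ref{lem:flat}. So (a) and (b) are equivalent by \eqref{eq:formula}, and they imply (c) by \eqref{eq:WZ}. Under (c) we have $\rho\,W\cdot Z=0$ and $(F\times G)\cdot Z=-|Z|^2$. Since $F\times G+\rho W$ is a multiple of $Z$, equation \eqref{eq:flat} holds.
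\end{proof}

\begin{corollary}\label{cor:twist}
A net of constant twist with nondegenerate quads has a Lax representation if and only if $K=-1$. If it has one and the twist is zero, then it is a cK-net.
\end{corollary}
\begin{proof}
Only circularity remains to be shown. By \eqref{eq:flat} and \eqref{eq:two}, the vectors $F,G,W,\nu$ are perpendicular to $Z$. So the quads of $f$ and $n$ lie in planes perpendicular to $Z$, and the points $f$ are not collinear. Also $n$ is not parallel to $Z$, because the plane of the normals meets the sphere in more than one point.

If an edge vanishes there is nothing to prove. Otherwise $(a_2b)^{-1}b_1a$ lies in the span of $1$ and $Z$, and it commutes with $n$ by \eqref{eq:twist}. It is therefore real. Up to conjugation and a real factor it is the cross-ratio of the four points, so they lie on a circle.
\end{proof}

Conversely, a cK-net with $K=-1$ has twist zero because its Gau{\ss} map has parallel edges, so it is flat. In the next theorem we admit degenerate quads, such as those of the straight line in \cite{HS}, and understand by a cK-net any flat net of twist zero.

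\begin{theorem}\label{thm:family}
For an edge-constraint net with nondegenerate quads the following are equivalent.
\begin{enumerate}
\item[(a)] It belongs to the associated family of a cK-net.
\item[(b)] Every quad is balanced, weakly conjugate, and has $K=-1$.
\item[(c)] It has a Lax representation, and $K=-1$ for three values of $t$.
\end{enumerate}
The cK-net is then found at $\tanh2t=-v$, where $v$ is the velocity of any edge.
\end{theorem}
\begin{proof}
We show that each statement is equivalent to the net being flat with constant velocity. For (a) this follows from \eqref{eq:evolve}, since $|v|<1$ by \eqref{eq:light}. For (b) it follows from Theorem \ref{thm:main} and \eqref{eq:WZ}.

Let the net be flat with constant velocity. Then every member of its family has constant velocity. As $Z$ is analytic in $t$, all quads are nondegenerate for all but countably many $t$, and Theorem \ref{thm:main} gives (c).

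Finally assume (c), and suppose that two edges of a quad have different velocities. By \eqref{eq:evolve} this is then so for all $t$. By Theorem \ref{thm:main} their twists agree for three values of $t$, so the Wronskian of their functions $\varphi$ has three zeros. It is a linear combination of $e^{2t}$, $1$, and $e^{-2t}$, so it vanishes identically. Then the two functions $\varphi$ coincide, and so do the velocities, a contradiction.
\end{proof}

\begin{remark}
The matrices of \cite{HS} have an even function $\varphi$, that is, $r=0$. So Theorem \ref{thm:main} and Corollary \ref{cor:twist} contain, for regular edges, the theorem and the converse quoted in the introduction.

One might hope that $K=-1$ and constant velocity already imply flatness, as they do for $v=0$. This is false. Take $n,n_1=\frac15(\mp4,0,3)$ and $n_2,n_{12}=\frac15(\mp3,0,4)$, and put $x=\sqrt{7/20}$ and $y=\sqrt{133/20}$. Define the edges by \eqref{eq:z} with
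\[
z_a=x+iy,\qquad z_{a_2}=2x+\tfrac{12}{19}iy,\qquad z_b=z_{b_1}=-2x+\tfrac{12}{19}iy.
\]
The quad closes, has $K=-1$, and all its velocities equal $y/4$. But $r_a\ne r_{a_2}$, so it is not flat by Lemma \ref{lem:unbalanced}.
\end{remark}

\subsection{Cauchy data and other values of the curvature}\label{sec:other}
Two edges at a common vertex determine $\rho$, $G$, and $q$. Generically they determine a whole flat quad.

\begin{lemma}\label{lem:cauchy}
Let two edges $a,b$ at a vertex be given, with $G\cdot q\neq0$ or $\rho^2+|G|^2\ne|q|^2$. Then there is a unique quad satisfying \eqref{eq:twist} on all edges and $M_1L=L_2M$. It depends rationally on the data, and opposite edges have equal twists and energies. The two new edges need not be regular.
\end{lemma}
\begin{proof}
Put $D=a-b=\rho+G$. The matrix $D-iq$ is invertible, since its determinant is $\rho^2+|G|^2-|q|^2-2i\,G\cdot q$.

For unknown polynomials $M_1,L_2$ of degree at most two, $M_1L=L_2M$ is a system of five left $\Quat$-linear equations in six unknowns. The two constant terms agree. If they vanish, the system says that $M_1=ux+u^2yn_1$ and $L_2=ux+u^2yn_2$ with $xD+yq=0$ and $yD-xq=0$. This means $(x+iy)(D-iq)=0$, so $x=y=0$. Hence there is exactly one solution with constant terms $1$, and every solution is a left multiple of it.

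By \eqref{eq:symm}, the pair $u^2M_1(1/u)n_1$, $u^2L_2(1/u)n_2$ is again a solution. Call its left factor $-n_{12}$. Comparing coefficients shows that $n_{12}^2=-1$ and that $M_1$ and $L_2$ are Lax matrices satisfying \eqref{eq:twist}. Their linear coefficients satisfy $a+b_1=b+a_2$, which defines $f_{12}$.

The coefficient of $u^2$ gives $a_2D-Da+n_{12}q+qn=0$. From \eqref{eq:twist} we get $n_{12}D=a_2q-Dn_1$ and $Dn=-qa-n_2D$. Since $n_2q=-qn_1$, these combine to
\[
\bigl(a_2+i(n_2+n_{12})\bigr)(D-iq)=(D-iq)\bigl(a-i(n+n_1)\bigr),
\]
a complex instance of the skew parallelogram evolution \cite{Schief07,HSS}. The two similar matrices have trace $2r$ and determinant $E-4$, so $a$ and $a_2$ have equal twists and energies. The same holds for $b$ and $b_1$ by symmetry.
\end{proof}

In particular, two polygons with normals that start at a common vertex and have the same constant twist generate a net with $K=-1$, as long as the construction does not degenerate. So these nets depend on the same kind of Cauchy data as cK-nets.

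For a K-net quad, $v_a=-v_b=\pm1$, the curvature also depends only on the twists and energies \cite{HSW}: it is $-2/(n\cdot n_1+n\cdot n_2)$. There are no further such cases.

\begin{theorem}\label{thm:other}
Let $(r_a,E_a)$ and $(r_b,E_b)$ be the twists and energies of two edges. Suppose that $r_a\neq r_b$, that $v_a\ne v_b$, and that $|v_a|$ and $|v_b|$ are not both $1$. Then $K$ takes infinitely many values on the nondegenerate balanced flat quads with these twists and energies.
\end{theorem}
\begin{proof}
We first express the denominator of \eqref{eq:formula} through Cauchy data, and then vary the data. The calculations for Theorem \ref{thm:formula} used only \eqref{eq:twist}, $M_1L=L_2M$, $Z\ne0$, and the equality of opposite twists and energies. So they apply to every nondegenerate quad from Lemma \ref{lem:cauchy}.

1) By \eqref{eq:dots}, $\hat F\perp V$, and $\hat G\perp U$, we have $(\hat F\pm\hat G)\cdot\nu+\hat W\cdot(p\pm q)=0$. By \eqref{eq:edges}, this says that $x=df\cdot dn-s|dn|^2$ agrees on opposite edges. Put $\mu=(E_a-E_b)/2$. Equations \eqref{eq:forms} and \eqref{eq:CH} give $\xi=x_a-x_b$ and $\mu=\kappa\,p\cdot q+s\xi$. With \eqref{eq:G} we obtain
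\begin{gather}
2s\,G\cdot q=\rho^2+|G|^2-|q|^2,\label{eq:scauchy}\\
\kappa|Z|^2=4\rho^2-\mu^2+\frac{(\xi+s\mu)^2}{1+s^2}.\label{eq:denominator}
\end{gather}
Here $\xi+s\mu=(\zeta_a-\zeta_b)\cdot(1,-s)$, where $\zeta=(df\cdot dn,\,|dn|^2-\frac E2)$ lies on the circle \eqref{eq:circle}.

2) Cauchy data with $G\cdot q\ne0$ and $v_a\neq v_b$ always give $Z\neq0$. To see this, define $s$ by \eqref{eq:scauchy}. Then \eqref{eq:WZ} is a rational equation on the connected real analytic manifold of all Cauchy data. It holds near the data of the cK-quad
\[
n=(\varepsilon c,\eta c',c''),\qquad f=(\varepsilon c,-\eta c',0),\qquad\varepsilon,\eta=\pm1,
\]
where $c>c'>0$ and $c''>0$, for which $Z\ne0$ and $G\cdot q\ne0$. So it holds wherever $G\cdot q\neq0$, and its right side is nonzero.

3) One of the two circles \eqref{eq:circle} has positive radius. By \eqref{eq:z} we can therefore choose edges $a,b$ with the given twists and energies, with $0<|dn|<2$, and with $\zeta_a\neq\zeta_b$. Then \eqref{eq:denominator} is a nonconstant rational function of $s$.

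Rotate $b$ about the common normal line by an angle $\theta$. Identify $n^\perp$ with $\C$, and let $Y_a,Y_b\ne0$ be the tangential parts of the two vectors $dn$. By \eqref{eq:z}, those of $df$ are $\bar z_aY_a$ and $\bar z_bY_b$. Up to additive constants,
\begin{align*}
G\cdot q&=-\Re\bigl((z_a+\bar z_b)\bar Y_aY_be^{i\theta}\bigr),\\
|G|^2-|q|^2&=-2\Re\bigl((z_a\bar z_b-1)\bar Y_aY_be^{i\theta}\bigr).
\end{align*}
The two coefficients are linearly independent over $\R$, because
\[
\Im\bigl((z_a\bar z_b-1)(\bar z_a+z_b)\bigr)=\tfrac12(1+|z_a|^2)(1+|z_b|^2)(v_a-v_b)\neq0.
\]
So $G\cdot q\ne0$ for all but at most two angles, and by \eqref{eq:scauchy} $s$ takes infinitely many values. By \eqref{eq:formula} so does $K$.

It remains to check regularity. The new edges have $E>0$, so they can fail to be regular only by having opposite normals. In that case $|dn|=2$ and $df\cdot dn=\pm2\sqrt{E-r^2-4}$. As $x$ agrees on opposite edges, this happens for only finitely many $s$.
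\end{proof}

\subsection{B\"acklund transformations}\label{sec:BT}
The classical transformation preserves curvature lines. In a general parametrization we require instead that it preserve twists.

\begin{definition}
Let $\alpha\in(0,\pi)$. A \emph{B\"acklund transform} of $(f,n)$ with angle $\alpha$ is a net $\tilde f$ with unit normals $m$ such that
\[
m\cdot n=\cos\alpha,\qquad\tilde f-f=m\times n,
\]
and each edge of $(\tilde f,m)$ satisfies \eqref{eq:twist} with the twist of the corresponding edge of $(f,n)$. The transform is not required to be regular.
\end{definition}

Thus $\tilde f-f$ has length $\sin\alpha$ and lies in both tangent planes. For circular nets, the existence of transforms is due to \cite{Schroecker,HS} and a generic converse to \cite{Schroecker}. The proof below uses the kernel argument familiar from dressing transformations.

\begin{theorem}\label{thm:BT}
For an edge-constraint net the following are equivalent.
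\begin{enumerate}
\item[(a)] It has a Lax representation.
\item[(b)] For every $\alpha$, each unit vector $m$ with $m\cdot n=\cos\alpha$ at any one vertex extends to a B\"acklund transform.
\item[(c)] For each of two different angles and each vertex, there are three B\"acklund transforms with different normals at that vertex.
\end{enumerate}
The transforms are then flat and have the same twists and velocities as $(f,n)$. In particular, if $(f,n)$ has $K=-1$, so do all regular nondegenerate quads of its transforms.
\end{theorem}
\begin{proof}
Consider one edge, with unit vectors $m,m_1$ at angle $\alpha$ to $n,n_1$. The quaternion of the transformed edge is $\tilde a=a+m_1n_1-mn$. Put $Q=a+2\cos\alpha+(n+n_1)m$. Using $mn+nm=-2\cos\alpha$ one finds
\[
m_1\tilde a+\tilde am=m_1Q+Qm,\qquad n_1Q+Qn=0.
\]
If $d(2\cos\alpha)\neq0$, then $Q\ne0$ by \eqref{eq:det}. In that case $m_1=-QmQ^{-1}$ is the unique continuation of $m$ along the edge. It has the correct angle with $n_1=-QnQ^{-1}$.

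Put $R(u)=1+umn$. Whenever $m_1\tilde a=-\tilde am$, we have
\begin{equation}\label{eq:gauge}
R_1P=\tilde PR.
\end{equation}
Indeed, the coefficients of $u^2$ differ by $n_1n-m_1m+m_1(\tilde a-a)n=0$, and the others agree at once. As $\det R=1-2u\cos\alpha+u^2$, the matrix $R(e^{i\alpha})$ has a one-dimensional kernel $\ell(m)\subset\C^2$. Different $m$ give different lines, because nonzero quaternions are invertible. By \eqref{eq:gauge}, $P(e^{i\alpha})$ maps $\ell(m)$ into $\ell(m_1)$. Let $\Hol=\bar M\bar L_2M_1L$ be the product around a quad.

(a)$\Rightarrow$(b). For all but countably many $\alpha$, $d(2\cos\alpha)\ne0$ on every edge. Then $\Hol(e^{i\alpha})$ is a nonzero scalar. So continuation around a quad returns the line $\ell(m)$, and with it $m$, and the transform exists on the whole net. For the remaining $\alpha$, approximate the angle and the initial vector, and pass to a subsequence along which $m$ converges at every vertex. The defining equations hold in the limit. By \eqref{eq:gauge}, every transform is flat and has $\det\tilde P=\det P$. The last assertion of the theorem now follows from Theorem \ref{thm:main}.

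(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Let $\alpha,\alpha'$ be the two angles. The matrices $\Hol(e^{i\alpha})$ and $\Hol(e^{i\alpha'})$ have three invariant lines each, so they are scalar. The polynomial $\Hol$ has degree eight, and its coefficients of $1$ and $u$ are real. By \eqref{eq:symm}, $u^8n\Hol(1/u)=\Hol(u)n$, so the coefficients of $u^7$ and $u^8$ are real as well. Hence
\[
\Im\Hol=u^2(1-2u\cos\alpha+u^2)(1-2u\cos\alpha'+u^2)\,X
\]
for a constant vector $X$, and the same symmetry gives $X\parallel n$. The product $\Hol'$ around the same quad, starting at $f_1$, likewise gives a vector $X'\parallel n_1$. From $\Hol'L=L\Hol$ and $\Re\Hol'=\Re\Hol$ we get $X'L=LX$. So $X'=X$ and $Xa=aX$.

If $X\ne0$, then $n_1=n$, and $a$ both commutes and anticommutes with $n$. Thus $a=0$, contrary to regularity. So $X=0$ and the quad is flat.
\end{proof}

\begin{remark}
One angle does not suffice in (c). Let $e_1,e_2,e_3$ be the standard basis and $k>1$, and take
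\[
(f,f_1,f_{12},f_2)=k\,(-e_1,e_2,e_1,-e_2),\qquad(n,n_1,n_{12},n_2)=(-e_2,e_1,e_2,-e_1).
\]
This quad has twist zero and $K=-1/k^2$, so it is not flat. By \eqref{eq:A},
\[
A,B=1-u^4+2k(u+u^3)e_1\pm2(k^2-1)u^2e_3.
\]
So $\Hol(i)$ is a nonzero scalar, and the proof above gives a transform with angle $\pi/2$ for every initial vector. These transforms have twist zero but need not be circular.
\end{remark}

\subsection{Explicit transforms of the straight line}\label{sec:line}
We return to the net \eqref{eq:pseudo}. For an edge in direction $j$ write $C,S$ for the cosine and sine of $\theta_j/2$, and $c,h$ for the hyperbolic cosine and sine of $\tau_j/2$. Let $\chi$ now denote the value at the midpoint of the edge, and put $\omega=\sinh^2\chi+c^2$. Rotate about the first axis so that $\theta=0$ at the midpoint. Then
\begin{align*}
\tfrac\omega2\,df&=(\omega C^2h/c-ch,\;-Ch\sinh\chi,\;Sc\cosh\chi),\\
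\tfrac\omega2\,dn&=(-h\sinh\chi,\;Cch,\;S\sinh\chi\cosh\chi),\\
\tfrac\omega2\,(n+n_1)&=(c\cosh\chi,\;C\sinh\chi\cosh\chi,\;Sch).
\end{align*}
The first and third vectors are perpendicular, and the first component of $df\times dn$ gives the twist $r=-g_j\sin\theta_j$.

Compare this with the straight line $f^0=(x,0,0)$ with normals $n^0=(0,\sin\theta,-\cos\theta)$. Its Lax matrices depend only on the direction of the edge and commute, so it is flat. Its edges have
\begin{equation}\label{eq:line}
r=-g_j\sin\theta_j,\qquad E=4\bigl(g_j^2\cos^2\tfrac{\theta_j}2+\sin^2\tfrac{\theta_j}2\bigr).
\end{equation}
Since $n\perp n^0$ and $f-f^0=n\times n^0$, the net \eqref{eq:pseudo} is a B\"acklund transform of the line with angle $\pi/2$. By Theorem \ref{thm:BT} it is flat and also satisfies \eqref{eq:line}.

Put $t_j=\tan\frac{\theta_j}2$. The diagonals $p$ and $q$ are given by the formula for $dn$, with $\theta_1\pm\theta_2$ and $\tau_1\pm\tau_2$ and with $\chi$ taken at the center of the quad. So the second component of $Z$ is a nonzero multiple of $(g_2t_1-g_1t_2)\sinh^2\chi$, and all quads are nondegenerate. Finally, \eqref{eq:line} gives
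\[
r_aE_b-r_bE_a=8\cos^2\tfrac{\theta_1}2\cos^2\tfrac{\theta_2}2\,(g_2t_1-g_1t_2)(t_1t_2-g_1g_2).
\]
The two equations \eqref{eq:pseudocases} thus express constant velocity and constant twist. The claims of the example now follow from Theorems \ref{thm:main} and \ref{thm:family}.

\end{document}
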